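\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rq}{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\Sy{\mathfrak{S}}
\def\g{\mathfrak{g}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The hair map is injective exactly up to four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hair map on diagrams with Laurent polynomial beads is
injective in loop degree $n$ if and only if $n\le4$. For every $n\ge5$
its kernel is infinite dimensional in each positive bead degree, which
answers a question of Patureau-Mirand. When the beads are taken in the
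localized ring of Garoufalidis and Kricker, the map is injective if and
only if $n\le2$.
\end{abstract}

\maketitle

\section*{Introduction}
The loop expansion of the Kontsevich integral of a knot has a rational
form, predicted by Rozansky \cite{Roz} and established by Kricker
\cite{Kr}. Garoufalidis and Kricker \cite{GK} turned it into an invariant
with values in trivalent diagrams with beads, from which the Kontsevich
integral is recovered through the hair map $H$. The conjecture that $H$
is injective \cite[Conjecture 3.18]{Oh} was disproved by Patureau-Mirand
\cite{PM}, with an element of loop degree $17$ built from Vogel's zero
divisor \cite{Vog}. To our knowledge no smaller example was known. That
element is not homogeneous for the bead degree, a grading introduced in
\cite{PM}, where injectivity in a fixed positive bead degree is left
open. In the other direction, $H$ is known to be injective at two loops
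(see \cite{Mar}). Its target is described at three loops by Moskovich and
Ohtsuki \cite{MO}, and Kuperberg \cite{Ku} recently proved that four-loop
diagrams with an odd number of legs vanish.

Theorem \ref{T:main} settles injectivity in every loop degree and every
bead degree: $H$ is injective up to four loops, and from five loops on it
has an infinite dimensional kernel in each positive bead degree. Our
kernel elements are combinations of four necklaces. They are detected by
Klein bottles and do not use Vogel's algebra. Injectivity at four loops
rests on an arithmetic argument and on Voronoi's theory of perfect forms
in four variables. Theorem \ref{T:loc} shows that with denominators the
kernel starts at three loops.

\section{Beads, hair and surfaces}
\subsection{The spaces of diagrams}
Let $R=\QQ[b,b^{-1}]$. The space $\A^R$ is spanned by trivalent graphs
with a cyclic order at each vertex and a bead in $R$ on each oriented
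edge, modulo multilinearity and the following relations. Reversing an
edge replaces $b$ by $b^{-1}$ in its bead. The three beads leaving a
vertex may be multiplied simultaneously by $b$ (PUSH). Finally (AS)
holds, and (IHX) holds at edges with bead $1$.

Equivalently \cite[Section 1.2]{PM}, $\A^R$ is spanned by isomorphism
classes of pairs $(\Gamma,x)$ with $x\in H^1(\Gamma;\ZZ)$, modulo (AS)
and (IHX). The class $x$ records the exponents of the beads, and the
cohomology groups in an (IHX) relation are identified by collapsing the
middle edge. The \emph{loop degree} $n$ is the first Betti number of
$\Gamma$. The \emph{bead degree} is the integer $p\ge0$ such that $x$ is
$p$ times a primitive class. By \cite[Section 2]{PM} we have
$\A^R_n=\bigoplus_p\A^R_{n,p}$, and $\phi_p(\Gamma,x)=(\Gamma,px)$
defines an isomorphism $\A^R_{n,1}\to\A^R_{n,p}$ for $p\ge1$. We write
$\C_n\subset\A^R_n$ for the direct summand spanned by connected diagrams.

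\subsection{Polynomial weight systems}
The hair map substitutes $b=e^h$ in each bead and reads $h^\ell$ as
$\ell$ legs attached to the edge. It takes values in the completed space
of uni-trivalent diagrams modulo (AS) and (IHX). A \emph{weight system}
is a linear form $w$ on $\C_n$. It is \emph{polynomial} if
$x\mapsto w(\Gamma,x)$ is polynomial for every $\Gamma$.

\begin{lemm}\label{L:poly}
An element of $\C_n$ is killed by $H$ if and only if it is killed by all
polynomial weight systems.
\end{lemm}
\begin{proof}
The space of connected diagrams with $n$ loops and $\ell$ legs is the sum
of the symmetric powers $S^\ell H^1(\Gamma;\QQ)$ over connected trivalent
$n$-loop graphs, modulo isomorphisms, (AS) and (IHX); see \cite{Roz} and
\cite[Lemma 3.1]{Ku}. In this description the $\ell$-leg part of
$H(\Gamma,x)$ is $x^\ell/\ell!$. So the linear forms on that space pull
back exactly to the homogeneous polynomial weight systems of degree
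$\ell$. The relations are stable under scaling $x$, so every polynomial
weight system is a sum of homogeneous ones.
\end{proof}

In particular $\phi_p$ preserves the kernel of $H$.

\subsection{Thickening}
We use Bar-Natan's thickening into unoriented surfaces \cite{BN}, keeping
track of $x$. For a set $J$ of edges of $\Gamma$, let $\Sigma_J$ be the
ribbon surface of $\Gamma$ with a half-twist in each edge of $J$. It
retracts onto $\Gamma$, so $x\in H^1(\Sigma_J;\ZZ)$. The values of $x$ on
the boundary circles are the \emph{boundary values}.

\begin{lemm}\label{L:thick}
If $\chi(\Sigma,x)\in\QQ$ depends only on the homeomorphism type of the
pair, then $\sum_J(-1)^{|J|}\chi(\Sigma_J,x)$ is a weight system.
\end{lemm}
\begin{proof}
Reversing a vertex amounts to twisting its three half-edges, which
changes the sign of the sum. For (IHX), let $[ijkl]$ be the same sum for
the graph with the middle edge $e$ collapsed and cyclic order $ijkl$ at
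the new vertex. Turning this vertex over gives $[ijkl]=[lkji]$. The graph
with vertices $(i,j,e)$ and $(e,k,l)$ has weight $[ijkl]-[ijlk]$, and
these weights add up to zero over the cyclic permutations of $i,j,k$.
\end{proof}

\section{Necklaces in the kernel of $H$}
A \emph{bubble} consists of two vertices joined by two edges, with one
free edge on the left and one on the right. It is drawn in the plane,
with counterclockwise cyclic orders. Let $\beta(f)$ be the bubble with
bead $f$ on one of its two inner edges, directed to the right. The choice
of edge is immaterial, since exchanging them reverses two vertices. The
\emph{necklace}
$$N(f_0;f_1,\dots,f_m)\in\C_{m+1}$$
is obtained by joining $\beta(f_1),\dots,\beta(f_m)$ in a cycle and
putting $f_0$ on a connecting edge, again directed to the right. By PUSH
any connecting edge will do. Put
$$C(f_0;f_1,\dots,f_m)=N(f_0;f_1,f_2,f_3,\dots,f_m)
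-N(f_0;f_2,f_1,f_3,\dots,f_m).$$

The next lemma uses the familiar fact that a subdiagram attached by a
bridge slides like a leg; compare \cite[Lemma 3.2]{Ku}.

\begin{lemm}\label{L:per}
$C(b^{u+s};b^s,f_2,\dots,f_m)=C(b^u;b^s,f_2,\dots,f_m)$ for all
$s,u\in\ZZ$.
\end{lemm}
\begin{proof}
Attach a loop with bead $b^s$ to a line by a stem, and call the result
$\delta$. By (IHX) at the stem and PUSH,
$$\pm\delta=\beta(b^s)-\beta(b^{-s})=(1-b^{-s})\,\beta(b^s),$$
where the factor $1-b^{-s}$ is a bead on the line. The foot of the stem
can pass through a bead $b^{\pm1}$: PUSH leaves a bead on the stem, and a
bead on a bridge does not change $x$. By (IHX), putting the foot on
either free edge of a bubble equals the sum of putting it on the two
inner edges. So $\delta$ commutes with $\beta(f_2)$, which is the claim.
\end{proof}

\begin{coro}\label{C:ker}
If $f_0(1)=0$, then $H$ kills $C(f_0;f_1,\dots,f_m)$.
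\end{coro}
\begin{proof}
The value of a polynomial weight system on $C(b^u;b^s,f_2,\dots,f_m)$ is
a polynomial in $u,s$ invariant under $u\mapsto u+s$. Hence it does not
depend on $u$. Conclude by multilinearity and Lemma \ref{L:poly}.
\end{proof}

\begin{theo}\label{T:neck}
Let $m\ge4$ and let $d\ge5$ be prime. Put
$$X_u=C(b^u;b^d,b^{3d},b^{3d},b^d,\dots,b^d)\in\C_{m+1}.$$
The elements $X_u-X_1$ with $2\le u<d/2$ have bead degree one, are killed
by $H$, and are linearly independent.
\end{theo}
\begin{proof}
The first two assertions follow from $\gcd(u,d)=1$ and Corollary
\ref{C:ker}. For $1\le v<d/2$, set $\chi_v(\Sigma,x)=1$ if the following
conditions hold, and $\chi_v(\Sigma,x)=0$ otherwise.
\begin{itemize}
\item[(i)] Capping off $\Sigma$ with discs gives a Klein bottle
$\bar\Sigma$.
\item[(ii)] All boundary values are divisible by $2d$, and one of them is
$\pm6d$.
\item[(iii)] The class in $H^1(\bar\Sigma;\ZZ/d)$ extending $x\bmod d$ is
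$v$ times the reduction of a generator of $H^1(\bar\Sigma;\ZZ)\simeq\ZZ$.
\end{itemize}
Let $w_v$ be the weight system of Lemma \ref{L:thick}. We evaluate it on
either necklace $N(b^u;b^{s_1},\dots,b^{s_m})$ of $X_u$, for $1\le u<d/2$.
Here $x\equiv u\eps\pmod d$, where $\eps$ is dual to a connecting edge.

Say that a bubble has type $0$, $1$ or $2$ according to the number of its
inner edges in $J$. In types $0$ and $1$, two boundary arcs cross the
bubble from left to right. In type $0$ there is also a boundary circle,
of value $\pm s_i$. In type $2$, one arc enters and leaves on the left,
and the other does so on the right.

Suppose that (i) and (ii) hold. Some bubble has type $2$, for otherwise a
boundary circle would have value $\pm u$ or $\pm2u$ modulo $d$. The
number of boundary circles is then the number of bubbles of type $0$ or
$2$. The necklace has Euler characteristic $-m$, so (i) excludes type
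$1$. The $s_i$ are odd, so (ii) excludes type $0$.

It remains to consider the sets $J$ for which all bubbles have type $2$.
There is then one boundary circle for each connecting edge. Its value is
$\pm(s_i+s_{i+1})$ if this edge is untwisted and $\pm(s_i-s_{i+1})$ if it
is twisted. If $k$ connecting edges are twisted, the surface is
non-orientable exactly when $m+k$ is odd. In that case (i) holds and
$(-1)^{|J|}=(-1)^{m+1}$. The primitive class $\eps$ vanishes on the
boundary, so it extends to a generator of $H^1(\bar\Sigma;\ZZ)$, and
(iii) says $u=v$. Finally, (ii) says that the two bubbles with exponent
$3d$ are joined by an untwisted edge. These bubbles are adjacent in the
first necklace of $X_u$, and not in the second because $m\ge4$. Hence
$$w_v(X_u)=(-1)^{m+1}\,2^{m-2}\,\delta_{uv},$$
and the $X_u$ with $1\le u<d/2$ are independent.
\end{proof}

The simplest of these elements is $C(b^2-b;b^5,b^{15},b^{15},b^5)$, with
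five loops.

\section{Diagrams with at most four loops}
\subsection{Planar diagrams}
For $D=(\Gamma,x)$ put $\bar D=(\Gamma,-x)$, and call $(D-\bar D)/2$ the
\emph{odd part} of $D$. A graph drawn on the oriented sphere gets
counterclockwise cyclic orders. We describe $x$ by labelling each face
with the value of $x$ on its oriented boundary. The labels are arbitrary
integers with sum zero. We use two rules.
\begin{itemize}
\item[(M)] The mirror image of $D$, with the same labels, is $\bar D$.
Indeed the number of vertices is even.
\item[(B)] Let a bubble with label $s$ lie between faces $v$ and $w$,
next to a vertex whose third face is $u$. The diagram is the sum of two
diagrams in which the bubble and the vertex are replaced by a triangle.
The labels $(s,u,v,w)$ are unchanged in one and become $(-s,u,v+s,w+s)$
in the other.
\end{itemize}
Rule (B) is (IHX) at the edge joining the bubble to the vertex, the
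crossed term being redrawn by exchanging the two edges of the bubble. For
three loops it appears in \cite{MO}.

Write $\Theta(y_1,y_2,y_3)$ and $T(y_1,\dots,y_4)$ for the planar theta
graph and tetrahedron, with $y_1,y_2,y_3$ counterclockwise around a
vertex. Let $P(s,t;u,v,w)$ be the prism with triangles $s,t$ and
quadrilaterals $u,v,w$, counterclockwise around $s$. By (B),
\begin{equation}\label{E:B}
B(s;u,t;v,w):=P(s,t;u,v,w)+P(-s,t;u,v+s,w+s)
\end{equation}
is a tetrahedron with a bubble $s$ on the edge between $v$ and $w$. A
half-turn of the sphere gives
\begin{equation}\label{E:turn}
B(s;u,t;v,w)=B(s;t,u;w,v).
\end{equation}

Next take the wheel with rim vertices $r_1,\dots,r_4$ in counterclockwise
order. Label the triangle containing $r_i,r_{i+1}$ by $t_i$ and the outer
face by $t_5$. Two resolutions of the hub are prisms. The third is
$K_{3,3}$: the hub splits into $h'$, joined to $r_1,r_3$, and $h''$,
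joined to $r_2,r_4$. By (IHX), with suitable cyclic orders this diagram is
\begin{equation}\label{E:K}
K(t_1,t_2,t_3,t_4)=P(t_1,t_3;t_2,t_4,t_5)-P(t_2,t_4;t_3,t_1,t_5).
\end{equation}
Transposing two vertices on one side of $K_{3,3}$ has (AS) sign $-1$, as
it reverses the three vertices on the other side. The transposition of
$r_4$ and $h'$ gives
\begin{equation}\label{E:Ksym}
K(t_1,t_2,t_3,t_4)=-K(t_1+t_4,t_2+t_3,-t_3,-t_4).
\end{equation}

\begin{lemm}\label{L:span}
The spaces $\C_2$, $\C_3$, $\C_4$ are spanned by the diagrams $\Theta$,
$T$, $P$ respectively.
\end{lemm}
\begin{proof}
If an embedded cycle misses a vertex, apply (IHX) at an edge joining it
to a vertex off the cycle. Both new terms contain a longer cycle. So it
suffices to consider circles with $n-1$ chords. Apart from $\Theta$, $T$
and $P$, these are the necklaces with two or three bubbles, the theta
graph with bubbles on two edges, the tetrahedron with a bubble, and
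$K_{3,3}$. Apply (B) and \eqref{E:K}.
\end{proof}

\subsection{The odd part}
\begin{lemm}\label{L:euclid}
Let $g$ be an alternating function on quadruples of integers with sum
zero, with values in a $\QQ$-vector space. If
$g(s,u,v,w)=-g(-s,u,v+s,w+s)$ identically, then $g=0$.
\end{lemm}
\begin{proof}
Using the identity twice, the second time with the middle entries
exchanged, gives $g(s,u,v,w)=g(s,u-s,v+s,w)$. Euclid's algorithm on
$(s,u)$ reduces us to $s=0$, where the identity reads $g=-g$.
\end{proof}

\begin{prop}\label{P:odd}
If $n\le4$, then $D=\bar D$ for all $D\in\C_n$.
\end{prop}
\begin{proof}
By (M), the odd part of a planar diagram vanishes if some reflection
preserves all its faces. This applies to $\Theta$. It also applies to the
necklace with two bubbles, which equals $T(s,u,v,w)+T(-s,u,v+s,w+s)$. The
odd part of $T$ is alternating by (M), so it vanishes by Lemma
\ref{L:euclid}.

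Now let $n=4$. Denote the odd parts of $P(s,t;u,v,w)$ and $B(s;u,t;v,w)$
by $Q(s,t\,|\,u,v)$ and $E(s;u,t;v)$, where always $w=-s-t-u-v$. Both
change sign when all labels are negated. By (M), $Q$ is alternating in
$s,t$ and in $u,v,w$. We must show that $Q=0$.

\smallskip\noindent\emph{Step 1: symmetries of $E$.} We have
\begin{align}
E(s;u,t;v)&=-E(s;u,t;w)=E(-s;u,t;v+s),\label{E:a}\\
E(s;u,t;v)&=-E(s;t,u;v)=-E(s;u+t,-t;v).\label{E:b}
\end{align}
The first three equalities follow from \eqref{E:B} and \eqref{E:turn}.
For the last, take the theta graph with faces $u,v,w$, a bubble $s$
between $v,w$ and a bubble $t$ between $u,w$. A reflection preserves its
faces, and by (B) it equals $B(s;u,t;v,w)+B(s;u+t,-t;v,w+t)$. Consequently
$$E(s;u,t;v)=E(s;u+t,-t;w+t)=-E(s;u,t;w+t)=E(s;u,t;v-t).$$
So $E$ has period $t$ in $v$, and by \eqref{E:b} also period $u$.

By (B) and this periodicity, $E(s;u,t;v)+E(s;u,-t;v)$ is the odd part of
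a necklace with bubbles $s,u,t$ and other faces $v,w$. By (M) it equals
$\pm\frac12C(b^v;b^s,b^u,b^t)$, which has period $s$ in $v$ by Lemma
\ref{L:per}. Thus $E(s;u,t;v+s)-E(s;u,t;v)$ changes sign when $(u,t)$ is
replaced by $(t,u)$, $(u+t,-t)$ or $(u,-t)$. These substitutions generate
$\GL_2(\ZZ)$, so they bring any pair to one with $t=0$, which the last
substitution fixes. The difference is therefore zero.

Write $\eta=(u,t)$. We have shown that $E(s;\eta;v)$ depends on $v$ only
modulo $\gcd(s,\eta)$. By \eqref{E:a} it is odd in $v$ and even in $s$,
hence even in $\eta$. Together with \eqref{E:b} this gives
\begin{equation}\label{E:van}
E(s;\eta;v)=0\quad\text{if $\gcd(s,\eta)\in\{1,2\}$ or if a coordinate of
$\eta$ is zero.}
\end{equation}
Moreover $E(0;u,t;v)=2Q(0,t\,|\,u,v)$ is alternating in $t,u,v,w$, and it
vanishes by \eqref{E:b} and Lemma \ref{L:euclid}.

\smallskip\noindent\emph{Step 2: a twelve-term relation.} By \eqref{E:B}
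and the cyclic symmetry of the prism,
\begin{align*}
Q(s,t\,|\,u,v)+Q(-s,t\,|\,u,v+s)&=E(s;u,t;v),\\
Q(s,t\,|\,u-s,v)+Q(-s,t\,|\,u,v+s)&=E(s;-u-v-t,t;u-s).
\end{align*}
By Step 1 the last term is $-E(s;u+v,t;u-s)=E(s;u+v,t;v)$. So
\begin{equation}\label{E:shift}
Q(s,t\,|\,u,v)-Q(s,t\,|\,u-s,v)=E(s;u,t;v)-E(s;u+v,t;v).
\end{equation}
Put $F_{y,z}(u,t)=Q(y,t\,|\,u,z)+Q(-y,t+z\,|\,u+y,-z)$. The odd part of
\eqref{E:Ksym}, for $(t_1,t_2,t_3,t_4)=(t,u,y,z)$, is
\begin{equation}\label{E:F}
F_{y,z}(u,t)+F_{z,y}(t,u)=0.
\end{equation}
Writing $e(\eta)=E(y;\eta;z)$, we get from \eqref{E:shift}
$$F_{y,z}(u,t)-F_{y,z}(u-y,t)=e(u,t)-e(u+z,t)+e(u,t+z)-e(u-z,t+z).$$
Subtract the same expression with $t-z$ in place of $t$. The two terms
$e(u,t)$ cancel and six terms remain. Applying this double difference to
both summands of \eqref{E:F}, we obtain for every $\xi\in\ZZ^2$
\begin{equation}\label{E:12}
\sum_{\alpha\in\Phi}\pm E(y;\xi+z\alpha;z)
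+\sum_{\alpha\in\Phi}\pm E(z;\xi+y\alpha;y)=0,
\end{equation}
where $\Phi=\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. The signs will not matter.

\smallskip\noindent\emph{Step 3: $E=0$.} Consider $E(y;\eta;z_0)$ with
$y\ne0$, and put $d=\gcd(y,\eta)$. Using the maps $\phi_p$, we may assume
that $z_0$ is prime to $d$. Choose a positive $z\equiv z_0\pmod d$ such
that
\begin{itemize}
\item[(a)] every prime dividing $y$ but not $d$ divides $z$;
\item[(b)] no prime factor of $z$ divides a nonzero vector $\eta+y\alpha$
with $\alpha\in\Phi$.
\end{itemize}
The Chinese remainder theorem allows this, because a prime dividing both
$y$ and $\eta+y\alpha$ divides $d$, and so does not divide $z_0$.

Let $\alpha_0$ be $(1,0)$ or $(0,1)$, and take $\xi=\eta-z\alpha_0$ in
\eqref{E:12}. By (b), either $\gcd(z,\xi+y\alpha)=1$ or
$\xi+y\alpha=-z\alpha_0$. So the second sum vanishes by \eqref{E:van}. In
the first sum, a prime dividing $y$ and $\eta+z(\alpha-\alpha_0)$ must
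divide $d$, by (a). It then does not divide $z$, so it divides
$\alpha-\alpha_0$. For $\alpha\ne\alpha_0$ this forces
$\alpha=-\alpha_0$, the prime to be $2$, and $z$ to be odd. Hence
$$E(y;\eta;z_0)=E(y;\eta;z)=\pm E(y;\eta-2z\alpha_0;z),$$
where $\gcd(y,\eta-2z\alpha_0)$ is a power of $2$, equal to $1$ if $z$ is
even. The vectors $\eta-2z\alpha_0$ for the two choices of $\alpha_0$
differ by $2z(1,-1)$. So for one choice the gcd is at most $2$, and
\eqref{E:van} applies.

\smallskip\noindent\emph{Step 4: $Q=0$.} By \eqref{E:shift} and
alternation, $Q(s,t\,|\,u,v)$ now has periods $s$ and $t$ in each of $u$
and $v$. By \eqref{E:B} it is odd in $s$. It is therefore odd in $t$, and
odd in the pair $(u,v)$. Thus
$$F_{y,z}(u,t)=Q(y,t\,|\,u,z)-Q(y,t+z\,|\,u,-z).$$
This has period $y$ in $u$, so by \eqref{E:F} it has period $z$ in $t$.
Fix $y,u$ and put
$$G(t,z)=Q(y,t\,|\,u,z)+Q(y,t\,|\,{-u},z),$$
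which is odd in $t$ and in $z$. Since
$F_{y,z}(u,t)+F_{y,z}(-u,t)=G(t,z)+G(t+z,z)$, we find
$$G(t\pm2z,z)=G(t,z)=G(t,z\pm t).$$
If $tz\ne0$, one of these moves decreases $|t|+|z|$. If $tz=0$, then
$G(t,z)=0$. Hence $G=0$, so $Q(s,t\,|\,u,v)$ is odd in $u$ and even in
$v$. Being alternating in $u,v$, it is zero.
\end{proof}

\begin{Rq}
Applying $H$ to Proposition \ref{P:odd} recovers the vanishing theorems
of \cite{MO} and \cite{Ku}. Those theorems alone only show that
$D-\bar D$ lies in the kernel of $H$.
\end{Rq}

\subsection{The even part}
Let $A_4\subset\ZZ^5$ be the lattice of vectors with sum zero and
$D_4\subset\ZZ^4$ the lattice of vectors with even sum. Their isometry
groups are finite: $\Aut(A_4)=\Sy_5\times\{\pm1\}$, and $\Aut(D_4)$
contains the signed permutations. The map
$$y\longmapsto\hat y=(y_1-y_2,y_3,y_4,y_5)$$
is a group isomorphism $A_4\to D_4$. By Proposition \ref{P:odd},
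$P(y)=P(y_1,y_2;y_3,y_4,y_5)$ is even, symmetric in $y_1,y_2$ and
symmetric in $y_3,y_4,y_5$.

\begin{prop}\label{P:even}
There are maps $f_A\colon A_4\to\C_4$ and $f_D\colon D_4\to\C_4$,
constant on the orbits of $\Aut(A_4)$ and $\Aut(D_4)$ respectively, such
that $P(y)=f_D(\hat y)-f_A(y)$.
\end{prop}

We use the following classical facts (\cite{Vor}; see
\cite[Chapter 7]{Mt}). Let $L=\ZZ^4$. To a perfect quadratic form on
$L^*$, normalized to have minimum $2$, attach the cone spanned by the
squares of its minimal vectors in the $10$-dimensional space
$S^2(L^*\otimes\mathbb{R})$. These cones meet face to face and give a
locally finite tiling of the convex cone $\Omega$ of positive definite
tensors. Under $\GL(L)$ there are two orbits of cones, those of the
lattices $A_4$ and $D_4$. There are two orbits of \emph{walls} (faces of
codimension one): one separates types $A_4$ and $D_4$, and the other
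separates two cones of type $D_4$. The appearance of graphs among the
faces of this tiling is also known; see \cite{AB}.

\begin{proof}[Proof of Proposition \ref{P:even}]
We name each cone by its form. For generators $a=(a_1,\dots,a_5)$ of $L$
with sum zero, put
$$A(a)=a_1^2+\dots+a_5^2,\qquad D_{ij}(a)=A(a)-2a_ia_j.$$
Every form of type $A_4$ is an $A(a)$, with $a$ unique up to order and a
common sign. Its minimal vectors are the $\pm\eps_{ij}$, where
$\eps_{ij}$ is $1$ on $a_i$, $-1$ on $a_j$ and $0$ on the other $a_k$.
Its cone is simplicial. The form
$D_{12}(a)=(a_1-a_2)^2+a_3^2+a_4^2+a_5^2$ has type $D_4$, and in general
$D_{ij}(a)$ is the neighbour of $A(a)$ across the wall omitting
$\eps_{ij}$.

Fix $x\in L^*$. We define a $\C_4$-valued function $c_x$ on wall
crossings, changing sign with the direction of crossing, whose sum around
each face of codimension two is zero. First set
$$c_x\bigl(A(a)\to D_{12}(a)\bigr)=P\bigl(x(a_1),\dots,x(a_5)\bigr).$$
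This is well defined by the symmetries of $P$.

Next, let $\kappa\in L^*$ take the values $(1,-1,1,-1,0)$ on $a$. Up to
sign, the common minimal vectors of $D_{13}(a)$ and $D_{24}(a)$ are
$\kappa$ and the eight $\eps_{ij}$ with $ij\ne13,24$. Their squares are
independent and span a wall $W$. The facet of $W$ omitting $\kappa$ is
surrounded by $A(a)$, $D_{13}(a)$ and $D_{24}(a)$. By \eqref{E:K}, the
sum around it vanishes exactly when
\begin{equation}\label{E:W}
c_x\bigl(D_{24}(a)\to D_{13}(a)\bigr)=K\bigl(x(a_1),\dots,x(a_4)\bigr).
\end{equation}
Identify $L$ with $H_1(K_{3,3};\ZZ)$ so that the $a_i$ are the faces of
the wheel. The nine vectors are then dual to the nine edges, $\kappa$
being dual to $h'h''$. So $\Sy_3\times\Sy_3\subset\Aut(K_{3,3})$
preserves $W$ and permutes its nine facets transitively. The
transpositions $(r_1\,r_3)$ and $(r_2\,r_4)$ are reflections of the
wheel, so they exchange $D_{13}(a)$ and $D_{24}(a)$. Hence an element of
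$\Sy_3\times\Sy_3$ exchanges the sides of $W$ exactly when its (AS) sign
is $-1$. It follows that all nine facets of $W$ impose the same value
\eqref{E:W}. Every wall between cones of type $D_4$ arises in this way,
and we give $c_x$ this value on it.

The remaining faces of codimension two lie in a cone $A(a)$ and, after
renumbering, omit $\eps_{12}$ and $\eps_{13}$. Put
$a'=(-a_1,a_2,a_3,a_4+a_1,a_5+a_1)$. Then $A(a')=A(a)-2a_1a_2-2a_1a_3$,
so such a face is surrounded by the four cones
$$A(a),\qquad D_{12}(a)=D_{13}(a'),\qquad A(a'),\qquad
D_{12}(a')=D_{13}(a).$$
The sum of $c_x$ around it is the difference of the two sides of
\eqref{E:turn}, hence zero.

Since $\Omega$ is simply connected, there is a function $f_x$ on the set
of cones with $c_x(U\to V)=f_x(V)-f_x(U)$, unique up to a constant. The
construction of $c_x$ is $\GL(L)$-equivariant. So for $\gamma$ in the
stabilizer of $x$, the function $f_x\circ\gamma-f_x$ is a constant, and
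this defines a homomorphism from the stabilizer to $\C_4$. The stabilizer
is $\GL_4(\ZZ)$ or $\ZZ^3\rtimes\GL_3(\ZZ)$. Both groups are generated by
involutions, so the homomorphism is zero.

We may therefore choose $f_x$ for one $x$ in each orbit and extend by
$f_{\gamma x}(\gamma U)=f_x(U)$. Then $f_x(U)$ depends only on the
isometry class of the lattice $(L^*,U)$ with marked vector $x$. For
$y_i=x(a_i)$, set $f_A(y)=f_x(A(a))$ and $f_D(\hat y)=f_x(D_{12}(a))$.
\end{proof}

\section{The range of injectivity of $H$}

\begin{theo}\label{T:main}
The hair map is injective on $\A^R_n$ if and only if $n\le4$. For all
$n\ge5$ and $p\ge1$, its kernel on $\A^R_{n,p}$ is infinite dimensional.
Thus it is injective on $\A^R_{n,p}$ if and only if $n\le4$ or $p=0$.
\end{theo}
\begin{proof}
For $n\ge5$, let $d$ tend to infinity in Theorem \ref{T:neck} and apply
$\phi_p$. In bead degree zero, $H$ is the inclusion of the diagrams
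without legs. For $n\le4$, the disconnected diagrams form the summand
$S^2\C_2$ of $\A^R_4$. The map $H$ is multiplicative for disjoint union,
and its target is the completed symmetric algebra on connected diagrams.
So it suffices to treat $\C_2$, $\C_3$ and $\C_4$.

Lemma \ref{L:thick} gives two families of polynomial weight systems. Let
$g$ be an even symmetric polynomial in $n+1$ variables. If $\Sigma$ is a
sphere with holes, let $\chi$ be $g$ of the boundary values, for either
orientation of $\Sigma$. Otherwise let $\chi=0$. This defines $\sigma_g$.
For $n=4$ and an $\Aut(D_4)$-invariant polynomial $q$, define $\pi_q$ in
the same way from projective planes with four holes. The order and
orientations of the holes do not affect $q$.

We evaluate these on $\Theta$, $T$ and $P$. The mod $2$ intersection form
of $\Sigma_J$ is $\sum_{e\in J}\eps_e\otimes\eps_e$, where $\eps_e$ is
dual to $e$. It has rank $0$ for a sphere and rank $1$ for a projective
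plane. In these graphs two faces share at most one edge, and the form is
$1$ on two distinct faces exactly when they share an edge of $J$. So rank
$0$ means $J=\emptyset$, and $\sigma_g$ takes the value $g(y)$ on
$\Theta(y)$, $T(y)$ or $P(y)$.

Rank $1$ means that the form is $\lambda\otimes\lambda$ with
$\lambda\ne0$. Equivalently, $J$ consists of the edges between the
members of a nonempty set of pairwise adjacent faces, of even
cardinality. For the prism there are eleven such sets. Nine are the pairs
$\{i,j\}\neq\{1,2\}$. They have $|J|=1$, and the boundary values are
$y_i-y_j$ and the other three labels. The other two consist of all faces
but one triangle. They have $|J|=6$, and the boundary values are
$$(y_1,\;y_2+y_3,\;y_2+y_4,\;y_2+y_5),$$
or the same with $y_1,y_2$ exchanged. Each of these two formulas defines
an isomorphism $A_4\to D_4$ with the same sum of squares as $\hat y$, so
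both vectors lie in the $\Aut(D_4)$-orbit of $\hat y$. Therefore
$$\pi_q(P(y))=3q(\hat y)-\sum_{i<j}q(y_i-y_j,y_k,y_l,y_m),$$
where $\{i,j,k,l,m\}=\{1,\dots,5\}$. The last sum is an even symmetric
polynomial $g(y)$, so $(\pi_q+\sigma_g)/3$ takes the value $q(\hat y)$ on
$P(y)$.

By Lemma \ref{L:span}, an element of the kernel in $\C_4$ can be written
$X=\sum_yc_yP(y)$. By Lemma \ref{L:poly}, $\sum c_yg(y)=0$ and
$\sum c_yq(\hat y)=0$ for all $g$ and $q$. Invariant polynomials of a
finite group take arbitrary values on finitely many orbits. So the $c_y$
add up to zero when $y$ runs over an $\Aut(A_4)$-orbit, and also when
$\hat y$ runs over an $\Aut(D_4)$-orbit. Proposition \ref{P:even} gives
$X=0$.

For $n=2,3$, Proposition \ref{P:odd} and (M) show that $\Theta(y)$ and
$T(y)$ depend only on the orbit of $y$ under $\Sy_{n+1}\times\{\pm1\}$.
The same argument applies, using the $\sigma_g$ alone.
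\end{proof}

\section{Beads with denominators}
For knots with arbitrary Alexander polynomial, the beads of \cite{GK} lie
in the ring
$$S=\{f/g\;:\;f\in R,\ g\in\ZZ[b,b^{-1}],\ g(1)=\pm1\}.$$
The space $\A^S$ is defined by the first presentation of Section 1.1 with
$S$ in place of $R$, and $H$ is defined as before.

\begin{theo}\label{T:loc}
The hair map is injective on $\A^S_n$ if and only if $n\le2$.
\end{theo}
\begin{proof}
Modulo multilinearity and PUSH, the beads on $\Gamma$ form a localization
of $\QQ[H^1(\Gamma;\ZZ)]$. So they amount to a rational function $f$ on
the torus $H_1(\Gamma;\mathbb{C}^*)$.

The case $n=2$ is known (compare \cite{Mar}), and we recall the argument.
A bead on a bridge is a scalar, so (IHX) reduces everything to $\Theta$.
We may average $f$ over $\Aut(\Theta)=\Sy_3\times\{\pm1\}$. If $H$ kills
$(\Theta,f)$, the $\sigma_g$ show that the Taylor series of $f$ vanishes,
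so $f=0$.

For $n\ge3$ we construct linear forms from residues. Let $q_i$ be the
$i$-th prime, and put $\lambda_i=1-1/q_i$ and $f_i=1/(q_ib-q_i+1)\in S$.
The $\lambda_i$ are multiplicatively independent. A \emph{marking} of a
connected $n$-loop graph is a basis $\mu$ of $H^1(\Gamma;\ZZ)$. It gives
coordinates $z_1,\dots,z_n$ on the torus, and the point $z_\mu$ with
coordinates $(\lambda_1,\dots,\lambda_n)$ determines $\mu$. Given a
function $c$ on marked graphs satisfying (AS) and (IHX), put
$$w(\Gamma,f)=\sum_\mu c(\Gamma,\mu)\,
\Res_{z_n=\lambda_n}\cdots\Res_{z_1=\lambda_1}f.$$
In logarithmic coordinates centred at $z_\mu$, $f$ is a holomorphic
function divided by a product of linear forms. For the successive
residues to be nonzero, each coordinate in turn must lie in the span of
these forms. So $z_\mu$ must be an isolated intersection point of polar
hypersurfaces of $f$, and the sum is finite. Hence $w$ is a linear form
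on the connected part of $\A^S_n$.

Suppose that the only beads are $f_1,\dots,f_n$, on oriented edges
complementary to a spanning tree. Then only the marking $\mu$ dual to
these edges contributes, and $w=\rho\,c(\Gamma,\mu)$, where $\rho\ne0$ is
the product of the residues of the beads. The same holds with $(b-1)f_n$
in place of $f_n$.

Note also that the $\ell$-leg part of $H$ depends only on the $\ell$-jets
of the beads at $b=1$, which can be matched by Laurent polynomials. So
Corollary \ref{C:ker} holds over $S$, and Proposition \ref{P:odd} gives
$H(D-\bar D)=0$ for $D\in\A^S_3$, where the bar replaces $b$ by $b^{-1}$.

\smallskip\noindent\emph{The case $n=3$.} For a planar tetrahedron, let
$c$ be the determinant of the values of $\mu$ on three faces, taken
counterclockwise around a vertex. Let $c=0$ on all other graphs. (This is
the tetrahedron class of Kontsevich's graph complex.) It is well defined,
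because an automorphism permutes the four face cycles and multiplies them
by the sign of this permutation. The only (IHX) relation containing a
tetrahedron is (B), which holds since
$\det(s,u,v)+\det(-s,u,v+s)=0$. Let $D$ be the tetrahedron with
$f_1,f_2,f_3$ on the edges of one face. Passing to $\bar D$ negates the
marking, so $w(D-\bar D)=\pm2\rho\ne0$.

\smallskip\noindent\emph{The case $n\ge4$.} We use divergence-free vector
fields with Arnold's helicity form \cite{AK}, an algebra which also gives
weights to trivalent graphs in \cite{BJ}. For $k\in\QQ^3\setminus\{0\}$,
let $\g_k$ be the plane of vector fields $r\mapsto e^{k\cdot r}a$ with
$a\cdot k=0$, and put $\g_0=0$. Their sum is a graded Lie algebra. The
constant term of $\operatorname{curl}^{-1}X\cdot Y$ is a symmetric form
pairing $\g_k$ perfectly with $\g_{-k}$. It is invariant, since
$\langle[X,Y],Z\rangle$ is the constant term of $-\det(X,Y,Z)$.

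Put $m=n-1$, $k_i=(1,i,0)$ for $i\le m$, and $k_n=(0,0,1)$. A marking
defines the flow in $H_1(\Gamma;\QQ^3)$ with coordinates $k_1,\dots,k_n$.
Let $c(\Gamma,\mu)$ be the usual contraction of structure tensors, with
each edge restricted to the plane given by its flow. It satisfies (AS),
and (IHX) by the Jacobi identity. Up to fixed signs, each vertex carries
the determinant and an edge with flow $k$ carries the bivector
$\det(\cdot,\cdot,k)$. A bubble with flows $k_i$ and $k_n-k_i$ thus gives
the form $\pm2(k_i\cdot a)(k_i\cdot a')$ on $k_n^\perp$. Since
$\det(k_i,k_j,k_n)=j-i$, for any ordering $i_1,\dots,i_m$ of $1,\dots,m$
we get
$$w\bigl(N((b-1)f_n;f_{i_1},\dots,f_{i_m})\bigr)
=\pm2^m\rho\prod_{j\in\ZZ/m}(i_{j+1}-i_j),$$
with a sign depending only on $m$. The product is $1-m$ for the order
$1,2,3,\dots,m$, and $2(m-2)$ for the order $2,1,3,\dots,m$. So
$C((b-1)f_n;f_1,\dots,f_m)$ is nonzero, and $H$ kills it.
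\end{proof}

\begin{Rq}
The rings $\QQ[b^{\pm1},1/\Delta]$, for a fixed Alexander polynomial
$\Delta\ne1$, lie between $R$ and $S$. We have not determined the first
loop degree with a nonzero kernel for each individual $\Delta$.
\end{Rq}

\end{document}
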